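\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\ra}{\rightarrow}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Isom}{\operatorname{Isom}}

\title{On the rigidity of non-uniform rank one lattices\\
under sublinear errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Ga$ be a non-uniform lattice of a rank one symmetric space,
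other than the real hyperbolic plane, whose boundary has conformal
dimension $Q$. We prove that Schwartz's quasi-isometric rigidity
theorem remains true when the additive error at distance $r$ from the
origin is $o(r^{1/(Q+1)})$ instead of bounded. Every self-equivalence
of $\Ga$ with such an error is close to a commensurating isometry, and
every finitely generated group equivalent to $\Ga$ in this sense is
commensurable with $\Ga$ up to a finite kernel. In particular, this
settles the rigidity and the classification of these lattices under
logarithmic bilipschitz equivalence.
\footnote{{\bf Keywords:} sublinear bilipschitz equivalence, rank one
lattice, cusp excursion, quasiconformal map, rigidity.~~{\bf AMS
codes:} 20 F 65, 22 E 40, 30 L 10, 37 D 40}
\end{abstract}

\section{Introduction}

Let $M$ be a connected complete real hyperbolic manifold of dimension
$n\geq 3$, which has finite volume and is not compact. Let $\Ga$ be its
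fundamental group, with a word distance. By a theorem of Schwartz
\cite{Sch}, a finitely generated group which is quasi-isometric to
$\Ga$ is, up to a finite kernel, commensurable with $\Ga$. In this
paper, we prove that this rigidity persists when the additive constant
of the quasi-isometry grows like a small power of the distance to the
origin.

Throughout, $u:[0,+\infty[\;\ra[1,+\infty[$ is a concave non-decreasing
map with $u(r)=o(r)$, and $|x|$ is the distance from $x$ to the base
point of a pointed metric space. Following Cornulier \cite{Cor}, a map
$F$ between two such spaces is {\it $O(u)$-Lipschitz} if, for some
$L\geq 1$ and all $x,y$,
$$
d(Fx,Fy)\leq L\,d(x,y)+L\,u(|x|+|y|)\;.
$$
Two maps $F,F'$ are {\it $O(u)$-close} if $d(Fx,F'x)=O(u(|x|))$. An
{\it $O(u)$-equivalence} is an $O(u)$-Lipschitz map which has an
$O(u)$-Lipschitz inverse up to $O(u)$-closeness. For bounded $u$, these
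are the quasi-isometries. For unspecified $u$, they are the sublinear
bilipschitz equivalences.

\begin{theo}\label{theo:introreal}
Assume that $u(r)=o(r^{1/n})$. If a finitely generated group $\Lambda$
is $O(u)$-equivalent to $\Ga$, then there is a morphism
$\Lambda\ra\Isom(\HH^n_\RR)$ with finite kernel, whose image is a
lattice commensurable with $\Ga$.
\end{theo}

With the Mostow-Prasad rigidity theorem, this gives for instance the
following result.

\begin{coro}\label{coro:introthree}
Let $0\leq\theta<\frac13$. Two non compact complete hyperbolic
$3$-manifolds of finite volume have $O(r^\theta)$-equivalent
fundamental groups if and only if they have isometric finite covers.
\end{coro}

We also describe the equivalences themselves, in every rank one
symmetric space. We only state here the case of logarithmic errors.

\begin{theo}\label{theo:introlog}
Let $\Ga$ be any non-uniform lattice in the isometry group of a rank
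one symmetric space of non compact type, other than $\HH^2_\RR$. Every
$O(\log)$-equivalence of $\Ga$ with itself is $O(\log)$-close to the
quasi-isometry induced by an element of the commensurator of $\Ga$.
Every finitely generated group $O(\log)$-equivalent to $\Ga$ is, up to
a finite kernel, commensurable with $\Ga$.
\end{theo}

These three statements are special cases of Theorem \ref{theo:main}. It
allows the errors $o(r^\theta)$, where $\theta$ is $\frac1n$,
$\frac1{2n+1}$, $\frac1{4n+3}$ or $\frac1{23}$ for the real, complex or
quaternionic hyperbolic $n$-space or the octonionic hyperbolic plane
respectively.

Grayevsky \cite{Gra} proved that, in semisimple Lie groups without rank
one factors, a group sublinearly bilipschitz equivalent to an
irreducible lattice is a lattice up to a finite kernel. He asked
whether this holds in rank one. Theorem \ref{theo:main} gives a
positive answer, together with the classification, for non-uniform
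lattices and errors in the above range. It does not cover arbitrary
sublinear errors, nor uniform lattices, and we do not prove that the
exponents are optimal.

Two standard tools are unavailable here. The asymptotic cones of the
non-uniform lattices of a given rank one space are all bilipschitz
homeomorphic \cite{Sis1}, hence do not detect commensurability. The
boundary maps of sublinear bilipschitz equivalences of hyperbolic
spaces lack in general the analytic properties of quasiconformal maps
\cite{Pal2}, on which Schwartz's proof relies.

In Section \ref{sec:neutered}, we compare the word, hyperbolic and
Floyd geometries of $\Ga$. In Section \ref{sec:boundary}, we attach to
an $O(u)$-equivalence a homeomorphism $f$ of the sphere at infinity.
Since the multiplicative constant $L$ is the same on all the
horospheres, $f$ has bounded distortion at the scales where a geodesic
ray, having travelled a word distance $T$, reaches the depth
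$\log u(T)$ in a cusp.

In Section \ref{sec:excursions}, we prove that the rays making no such
excursion have measure $O(e^{-cT/u(T)^Q})$, where $Q$ is the conformal
dimension of the sphere at infinity. Along them, the distortion of $f$
is a priori at most $e^{Cu(T)}$. The first bound beats the second one
when $u(T)^{Q+1}=o(T)$, and we deduce in Section \ref{sec:qs} that $f$
is quasisymmetric. In Section \ref{sec:rigidity}, a second use of the
excursions shows that almost every differential of $f$ induces a true
quasi-isometry of $\Ga$, to which Schwartz's theorem applies.

Boundary maps of sublinear bilipschitz equivalences were constructed by
Cornulier \cite{Cor} and Pallier \cite{Pal1} for hyperbolic spaces, and
by Pallier and Qing \cite{PQ} for sublinearly Morse boundaries. Pallier
\cite{Pal1} proved that these equivalences distinguish the rank one
symmetric spaces. The role of the sizes of the horoballs, which goes
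back to \cite{Sch}, is studied by Mackay and Sisto \cite{MS}; matching
the parabolic points quasisymmetrically is not enough, see \cite{HL}.
Our estimates on excursions are in the spirit of Sullivan's
Khintchine-type theorem \cite{Sul}. The method of deriving
quasiconformality from coverings by sets of bounded distortion is due
to Heinonen and Koskela \cite{HK1}, see also \cite{BKR}.

\section{On the geometry of neutered spaces}
\label{sec:neutered}

We refer to \cite{Bou1,Bou2,Pan} for the background on rank one
symmetric spaces and their boundaries, and to \cite{Hei,HK2,HKST} for
the analysis on metric spaces. The letter $C$ denotes a large constant,
which may change from line to line and depends only on the data fixed
so far. We write $A\asymp B$ if $A/C\leq B\leq CA$.

\medskip
Let $X=\HH^n_\KK$ be a rank one symmetric space, with $n\geq2$ and
$X\neq\HH^2_\RR$, whose maximal sectional curvature is $-1$. Let $d$ be
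its distance, $Z$ its boundary at infinity, and
$Q=\dim X+\dim_\RR\KK-2\geq 2$. Balls of radius $r\geq1$ in $X$ have
volume $\asymp e^{Qr}$. For $x\in X$, let $(y|z)_x$ be the Gromov
product and $\delta_x(y,z)=e^{-(y|z)_x}$. The map $\delta_x$ is
continuous and satisfies the triangle inequality on $X\cup Z$ (see
\cite{NS}). Its restriction to $Z$ is the visual distance.

Given a point $\infty\in Z$, the set $Z-\{\infty\}$ is a Carnot group
$N$ of dimension at least $2$. Its Carnot-Carath\'eodory distance
$\|\xi^{-1}\eta\|$ is locally bilipschitz to the visual distances. In
the horospherical coordinates $X=N\times\,]0,+\infty[$, the left
translations and the dilations of $N$ extend to isometries, the
vertical lines are geodesics, and
\begin{equation}\label{eq:horocoord}
d\big((\xi,b),(\eta,b')\big)=
\log\frac{(\|\xi^{-1}\eta\|+b+b')^2}{b\,b'}+O(1)\;.
\end{equation}

Let $\Ga$ be a non-uniform lattice in $\Isom(X)$, and $P$ the countable
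dense set of its parabolic fixed points. By \cite{GR}, there is a
$\Ga$-equivariant family ${\cal H}=(H_p)_{p\in P}$ of open horoballs,
at mutual distances at least $1$, such that $\Ga$ acts cocompactly on
the {\it neutered space} $\Om=X-\bigcup_p H_p$. Let $\rho$ be the
length distance of $\Om$, so that $(\Om,\rho)$ is quasi-isometric to
$\Ga$. Fix $o\in\Om$, and let $|x|=\rho(o,x)$ and $R_x(y)=1+\rho(x,y)$.
By cocompactness, points of $\Om$ at bounded distance for $d$ are at
bounded distance for $\rho$. Also, the number of horoballs of
${\cal H}$ meeting a ball of $X$ is bounded in terms of its radius.

We endow $Z$ with the distance $\delta=\delta_o$ and the probability
measure $\mu$ invariant under the stabilizer of $o$. This space is
connected, linearly locally connected and Ahlfors $Q$-regular. It
supports a $(1,1)$-Poincar\'e inequality, hence is a $Q$-Loewner space.
For $\xi\in Z$, let $t\mapsto\xi(t)$ be the geodesic ray from $o$ to
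$\xi$.

Let $\Sigma_p=\partial H_p$, let $h_p$ be the signed distance to
$\Sigma_p$, positive on $H_p$, and let $r_p=e^{h_p(o)}\leq1$. By
hyperbolicity,
\begin{equation}\label{eq:depth}
h_p(\xi(t))=\min\{t,\;-2\log\delta(\xi,p)-t\}+\log r_p+O(1)\;.
\end{equation}
For $y\neq p$ in $(X-H_p)\cup Z$, let $\pi_p y$ be the point of
$\Sigma_p$ on the geodesic from $y$ to $p$. On $X-H_p$, this is the
closest point map to $\overline{H_p}$, and its differential at $y$ has
norm at most $e^{-d(y,H_p)}$. Hence $\pi_p:\Om\ra\Sigma_p$ is
$1$-Lipschitz for $\rho$, and $\rho$ restricts to the length distance
of $\Sigma_p$. A geodesic from $y$ to a point of $\overline{H_p}$ first
meets $\overline{H_p}$ at bounded distance from $\pi_py$.

On $\Sigma_p\simeq N$, the distance $\rho$ is equivalent at large scale
to the Carnot-Carath\'eodory one, so that
\begin{equation}\label{eq:horodist}
1+\rho(v,v')\asymp e^{d(v,v')/2}\quad\mbox{for all }v,v'\in\Sigma_p\;.
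\end{equation}
For $\xi,\eta\in Z-\{p\}$, define
$$
\sigma_p(\xi)=\frac{r_p}{\delta(\xi,p)}\quad\mbox{and}\quad
\delta_p(\xi,\eta)=
\frac{\sigma_p(\xi)\,\sigma_p(\eta)}{r_p}\;\delta(\xi,\eta)\;.
$$
Then $\delta_p$ is the Hamenst\"adt distance of $\Sigma_p$ (see
\cite[Appendix]{HP}), and
\begin{equation}\label{eq:ham}
1+\delta_p(\xi,\eta)\asymp1+\rho(\pi_p\xi,\pi_p\eta)\;,\qquad
1+\sigma_p(\xi)\asymp1+\rho(\pi_p\xi,\pi_po)\;.
\end{equation}
The second estimate follows from the first one: if $\eta$ is the other
endpoint of the geodesic line from $p$ through $o$, then
$\pi_p\eta=\pi_po$ and $|\delta_p(\xi,\eta)-\sigma_p(\xi)|\leq1$.

\medskip
For $x,y\in X$, define
$$
s(x)=e^{d(x,\Om)}\quad\mbox{and}\quad
\ell(x,y)=s(x)+s(y)+\int_{[x,y]}s\;.
$$
If $x\in\Om$, then $d(x,y)\leq\ell(x,y)\leq2e^{d(x,y)}$. Since $\log s$
is $1$-Lipschitz and triangles are thin,
\begin{equation}\label{eq:elltri}
\ell(x,y)\leq C\big(\ell(x,w)+\ell(w,y)\big)
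\end{equation}
for every $w\in X$, and the two sides are comparable when $w$ is at
bounded distance from $[x,y]$. The next lemma is a form of the distance
formula for relatively hyperbolic groups (compare \cite{Sis2}).

\begin{lemm}\label{lem:distance}
For all $x,y\in\Om$, we have $\ell(x,y)\asymp R_x(y)$.
\end{lemm}

\dem The sums below are over the $p\in P$ such that
$I_p=[x,y]\cap H_p$ is non empty. These intervals are at mutual
distances at least $1$. Let $l_p$ be their lengths. On $I_p$, the map
$h_p$ is the distance to the nearest endpoint, up to a bounded error.
Hence
$$
\ell(x,y)\asymp1+d(x,y)+\sum_p e^{l_p/2}\;.
$$
Replacing each $I_p$ by a shortest path in $\Sigma_p$ and using
\eqref{eq:horodist}, we get $R_x(y)\leq C\ell(x,y)$.

Conversely, let $c$ be a shortest path in $\Om$ from $x$ to $y$. The
path $\pi_p\circ c$ has its endpoints at bounded distance from those of
$I_p$, hence has length at least $e^{l_p/2}/C-1$. It is therefore
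enough to prove that $\sum_pe^{-d(z,H_p)}\leq C$ for every $z\in\Om$.

Let $z'$ be the closest point to $z$ on $[x,y]$. If $z'\notin I_p$, let
$v$ be the endpoint of $I_p$ closest to $z'$. Since $v$ is at bounded
distance from $\pi_pz'$, we have $d(z',v)\leq d(z',H_p)+C$. Since
$[z,v]$ passes at bounded distance from $z'$ and $d(\cdot,H_p)$ is
convex, we have $d(z',H_p)\leq d(z,H_p)+C$. Thus
$\sum_pe^{-d(z,H_p)}\leq C\sum_pe^{-d(z',I_p)}\leq C$. \cqfd

Let $x,y,z\in\Om$, and let $w$ be at bounded distance from the three
sides of the triangle that they span. Then
$\ell(x,w)\leq Ce^{(y|z)_x}$ and $\ell(w,y)\leq C\ell(y,z)$, so that
\begin{equation}\label{eq:visual}
R_x(y)\leq C\big(e^{(y|z)_x}+\rho(y,z)\big)\;.
\end{equation}

We will use the following variant of Floyd's length \cite{Flo}. For
$x\in\Om$ and a rectifiable path $c$ in $\Om$, let
$$
\Fl_x(c)=\int_cR_x^{-2}+\max_cR_x^{-1}\;.
$$
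Let $\psi_x(y,z)$ be the infimum of $\Fl_x$ over the paths from $y$ to
$z$. It satisfies the triangle inequality and is at most $3$. If
$\rho(y,z)\leq R_x(y)/2$, then $\psi_x(y,z)\leq C/R_x(y)$.

For $\epsilon\in\;]0,\frac12]$, the {\it $\epsilon$-subdivision} of $c$
is the sequence $v_0,\dots,v_k$ of points of $c$, going from one
endpoint to the other, such that the arc from $v_i$ to $v_{i+1}$ has
length $\epsilon R_x(v_i)$, the last arc being possibly shorter. As
$R_x\asymp R_x(v_i)$ on this arc,
\begin{equation}\label{eq:subdiv}
\sum_i\frac1{R_x(v_i)}\leq\frac C\epsilon\;\Fl_x(c)\;.
\end{equation}

Finally, for $x\in\Om$ and $y,z\in\Om\cup Z$, not equal to a same point
of $Z$, let $\ell(x;y,z)=\ell(x,w)$, where $w$ is the closest point to
$x$ on the geodesic of $X$ between $y$ and $z$.

\begin{lemm}\label{lem:floyd}
For all $x,y,z\in\Om$, we have
$$
\frac1C\;\delta_x(y,z)\leq\psi_x(y,z)\leq\frac C{\ell(x;y,z)}\;.
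$$
\end{lemm}

\dem Consider the $\epsilon$-subdivision of a path from $y$ to $z$. If
$\epsilon$ is small enough, then \eqref{eq:visual} gives
$\delta_x(v_i,v_{i+1})\leq C/R_x(v_i)$. The lower bound follows by the
triangle inequality and \eqref{eq:subdiv}.

For the upper bound, we first prove that
\begin{equation}\label{eq:around}
\psi_x(v,v')\leq\frac C{R_x(v)}+\frac C{R_x(v')}\quad
\mbox{for all }v,v'\in\Sigma_p\;.
\end{equation}
Identify $\Sigma_p$ with $N$ so that $\pi_px$ is the identity element,
and let $R=R_x(\pi_px)$. By \eqref{eq:elltri} and Lemma
\ref{lem:distance}, we have $R_x(v)\asymp R+\|v\|$ on $\Sigma_p$. A
point of norm less than $R$ is joined to a point of norm $R$ by a path
of length at most $2R$, for which $\Fl_x\leq C/R$. Since $N-\{1\}$ is
connected, by compactness and by using the dilations, two points with
norms in $[r,2r]$ are joined by a path of length at most $Cr$ on which
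the norm is at least $r/C$. For this path, $\Fl_x\leq C/r$. Summing a
geometric series proves \eqref{eq:around}.

Let now $w$ be the closest point to $x$ on $[y,z]$. As
$\psi_x\leq3$, we may assume that $m_0=\ell(x,w)$ is large. For
$v\in[y,z]$, let $m(v)=m_0+\int_{[w,v]}s$. Since $[x,v]$ passes at
bounded distance from $w$, we have $R_x(v)\asymp m(v)$ if $v\in\Om$.
Cut $[y,z]$ at the points where $m/m_0$ is a power of $1+\epsilon$. In
each closed piece meeting $\Om$, mark the first and the last point of
$\Om$.

Let $v,v'$ be consecutive marked points. If they lie in a same piece,
then $\rho(v,v')\leq C(2+\epsilon\,m(v))\leq R_x(v)/2$, for $\epsilon$
small and $m_0$ large enough. Otherwise, the open segment between them
avoids $\Om$, and they lie on a same horosphere $\Sigma_p$. In both
cases, $\psi_x(v,v')\leq C/m(v)+C/m(v')$. The sum of $1/m$ over the
marked points is at most $C/m_0$, which proves the result. \cqfd

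\section{Boundary maps}
\label{sec:boundary}

We need to keep track of one more parameter. Let $L,a\geq1$ and
$u_a(x)=u(a+|x|)$. A pair $(F,\bar F)$ of maps from $\Om$ to itself is
an {\it $(L,a)$-pair} if, for all $x,y\in\Om$,
$$
\rho(Fx,Fy)\leq L\big(\rho(x,y)+u_a(x)+u_a(y)\big),\quad
\rho(\bar FFx,x)\leq L\,u_a(x),\quad|Fo|\leq La\;,
$$
and if the same holds with $F$ and $\bar F$ exchanged. Since $u$ is
subadditive, the $O(u)$-equivalences of $\Om$ are exactly the maps
which belong to an $(L,1)$-pair for some $L$.

Fix an $(L,a)$-pair. Up to the end of Proposition \ref{prop:proj}, the
constants depend only on $\Ga,{\cal H},o,u,L$, and {\it not on $a$}. We
have $u_a(y)\leq u_a(x)+u(\rho(x,y))$. As $u$ is sublinear, this
implies that $u_a(y)\asymp u_a(x)$ whenever $\rho(x,y)\leq Cu_a(x)$.
Similarly $a+|Fx|\asymp a+|x|$, hence $u_a(Fx)\asymp u_a(x)$, and
\begin{equation}\label{eq:lower}
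\rho(x,y)\leq L\,\rho(Fx,Fy)+C\big(u_a(x)+u_a(y)\big)\;.
\end{equation}
Say that $(x,x')\in\Om^2$ is {\it associated} if $x'=Fx$ or
$x=\bar Fx'$. In both cases, $\rho(Fx,x')\leq Cu_a(x)$.

\begin{prop}\label{prop:boundary}
There is a homeomorphism $f$ of $Z$ such that $Fy$ tends to $f\xi$ and
$\bar Fy$ tends to $f^{-1}\xi$ whenever $y\in\Om$ tends to $\xi\in Z$.
Extend $F$ to $Z$ by $f$. Then, for every associated $(x,x')$ and all
$y,z\in\Om\cup Z$, not equal to a same point of $Z$,
\begin{equation}\label{eq:morse}
\ell(x;y,z)\leq C\big(u_a(x)+e^{(Fy|Fz)_{x'}}\big)\;.
\end{equation}
\end{prop}

\dem We first prove \eqref{eq:morse} for $y,z\in\Om$. Let $\epsilon>0$
be small, then let $C_1$ be large in terms of $\epsilon$. We may assume
that $\ell(x;y,z)\geq C_1u_a(x)$. By Lemma \ref{lem:floyd}, there is a
path $c$ from $y$ to $z$ with $\Fl_x(c)\leq C/\ell(x;y,z)$. Every point
$v$ of $c$ satisfies $R_x(v)\geq C_1u_a(x)/C$, hence
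$$
u_a(x)+u_a(v)\leq2u_a(x)+u(R_x(v))\leq\epsilon R_x(v)\;.
$$
Let $(v_i)$ be the $\epsilon$-subdivision of $c$. By \eqref{eq:lower}
and the definition of a pair, if $\epsilon$ is small enough, then
$$
R_{x'}(Fv_i)\geq\frac{R_x(v_i)}{2L}\quad\mbox{and}\quad
\rho(Fv_i,Fv_{i+1})\leq\frac{R_x(v_i)}{4L}\;.
$$
Hence $\psi_{x'}(Fv_i,Fv_{i+1})\leq C/R_x(v_i)$. By \eqref{eq:subdiv}
and Lemma \ref{lem:floyd}, we get
$\delta_{x'}(Fy,Fz)\leq C/\ell(x;y,z)$, as wanted.

If $y,z\in\Om$ both tend to $\xi\in Z$, then $\ell(o;y,z)\ra+\infty$,
hence $(Fy|Fz)_{Fo}\ra+\infty$. Therefore $F$ has a limit $f\xi\in Z$
at $\xi$. As $\Om$ accumulates at every point of $Z$, this defines a
continuous map $f:Z\ra Z$, and \eqref{eq:morse} follows in general by
taking limits. The same holds for $\bar F$. By \eqref{eq:visual},
$(y|\bar FFy)_o$ and $(y|F\bar Fy)_o$ tend to $+\infty$ with $|y|$, so
that the two boundary maps are inverse to each other. \cqfd

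We call $f$ the {\it boundary map} of $F$. It is compatible with the
composition and, by \eqref{eq:visual}, two $O(u)$-close equivalences
have the same boundary map.

\begin{prop}\label{prop:proj}
We have $f(P)=P$. For all $p\in P$ and $y\neq p$ in $\Om\cup Z$,
$$
\rho\big(\pi_{fp}(Fy),F(\pi_py)\big)\leq C\,u_a(\pi_py)\;.
$$
\end{prop}

\dem Let $v=\pi_py$. We claim that, for every $x\in\Om$,
\begin{equation}\label{eq:foot}
\rho(x,v)\leq C\big(\ell(x;y,p)+\rho(x,\Sigma_p)\big)\;,
\end{equation}
and that the last term may be omitted if $y=v$. Indeed, let $w$ be the
closest point to $x$ on the geodesic from $y$ to $p$. If
$w\in\overline{H_p}$, which is the case if $y=v$, then
$\ell(w,v)=2s(w)\leq2\ell(x,w)$. Otherwise, let $x_1\in\Sigma_p$ be
closest to $x$ for $\rho$. The segment $[w,x_1]$ passes at bounded
distance from $v=\pi_pw$, hence
$\ell(w,v)\leq C\ell(w,x_1)\leq C(\ell(w,x)+\ell(x,x_1))$. In both
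cases, the claim follows by \eqref{eq:elltri} and Lemma
\ref{lem:distance}.

Assume first that $y=v$. Let $x'$ be a point of $\Om$ on the ray
$[Fv,fp[$, and $x=\bar Fx'$. Since $(Fv|fp)_{x'}=0$, the inequalities
\eqref{eq:morse} and \eqref{eq:foot} give $\rho(x,v)\leq Cu_a(x)$.
Hence $u_a(x)\asymp u_a(v)$ and $\rho(x',Fv)\leq Cu_a(v)$. In
particular, the ray eventually stays in one horoball of ${\cal H}$, so
that $fp\in P$. Taking $x'=\pi_{fp}(Fv)$ proves the estimate in this
case. By symmetry, $f(P)=P$.

In general, let $x'=\pi_{fp}(Fy)$ and $x=\bar Fx'$. The first case,
applied to $\bar F$, gives $\rho(x,\Sigma_p)\leq Cu_a(x)$. Since
$(Fy|fp)_{x'}=0$, we again get $\rho(x,v)\leq Cu_a(x)$ from
\eqref{eq:morse} and \eqref{eq:foot}, and we conclude as above. \cqfd

From now on and until Theorem \ref{theo:main}, the constants may depend
on the pair $(F,\bar F)$. Let $W_p=|\pi_po|$.

\begin{lemm}\label{lem:cusp}
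There exists $K_0\geq1$ such that, for all $p\in P$ and
$\sigma\geq K_0\,u(W_p)$, the following holds, where $q=fp$.
\begin{enumerate}
\item[(1)] $B\big(q,\frac{r_q}{C\sigma}\big)\subset
f\big(B\big(p,\frac{r_p}\sigma\big)\big)\subset
B\big(q,\frac{Cr_q}\sigma\big)$.
\item[(2)] If $\sigma_p(\xi),\sigma_p(\eta)\leq\sigma$, then
$\delta_p(\xi,\eta)\leq
C\big(\delta_q(f\xi,f\eta)+u(W_p)+u(\sigma)\big)$.
\end{enumerate}
\end{lemm}

\dem Let $\xi\neq p$ and $e(\xi)=u(W_p)+u(\sigma_p(\xi))$. By
\eqref{eq:ham}, we have $u_a(\pi_p\xi)\leq Ce(\xi)$. By Proposition
\ref{prop:proj}, and since $\rho(\pi_qo,\pi_qFo)\leq|Fo|$, the points
$\pi_q(f\xi)$ and $\pi_qo$ are at $\rho$-distance at most $Ce(\xi)$
from $F(\pi_p\xi)$ and $F(\pi_po)$ respectively. With \eqref{eq:ham}
and \eqref{eq:lower}, this proves (2), as well as
$$
\sigma_q(f\xi)\leq C\big(\sigma_p(\xi)+e(\xi)\big)\quad\mbox{and}\quad
\sigma_p(\xi)\leq C\big(\sigma_q(f\xi)+e(\xi)\big)\;.
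$$
If $\sigma_p(\xi)\leq\sigma$, the first inequality gives
$\sigma_q(f\xi)\leq C\sigma$, which is the left inclusion in (1). If
$\sigma_p(\xi)>\sigma$ and $K_0$ is large enough, then the term
$Ce(\xi)$ in the second inequality is at most $\sigma_p(\xi)/2$. This
gives the right inclusion. \cqfd

\section{A quantitative recurrence to the cusps}
\label{sec:excursions}

The results of this section do not involve $F$. By for instance
\cite{KRS}, there exist $\tau,c_0\in\;]0,1[$ and finite Borel
partitions ${\cal D}_k$ of $Z$, with ${\cal D}_0=\{Z\}$ and
${\cal D}_{k+1}$ refining ${\cal D}_k$, such that every
$\De\in{\cal D}_k$ has a point $\xi_\De$ with
$$
B(\xi_\De,c_0\tau^k)\subset\De\subset B(\xi_\De,\tau^k/c_0)\;.
$$
We call $\De$ a {\it cube of generation $k$}. We set $|\De|=\tau^k$,
$t_k=-k\log\tau$ and $z_\De=\xi_\De(t_k)$. Let $\De_k(\xi)$ be the cube
of generation $k$ containing $\xi$. There is a constant $C_*\geq t_1$
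such that $d(z_{\De_k(\xi)},\xi(t_k))\leq C_*$. A ball of radius $1$ in
$X$ contains $z_\De$ for a bounded number of cubes $\De$.

The {\it ancestors} of $\De=\De_k(\xi)$ are the cubes $\De_i(\xi)$ for
$0\leq i\leq k$. Define
$$
s(\De)=s(z_\De)\quad\mbox{and}\quad
W(\De)=\sum_{i=0}^ks(\De_i(\xi))\asymp\ell(o,z_\De)\;.
$$
Note that $s(\De_{k+1}(\xi))\asymp s(\De_k(\xi))$. A cube $\De$ is
{\it thick} if $s(\De)\leq e^{3C_*}$, and {\it $S$-deep} if
$s(\De)\geq S$. If none of the cubes $\De_i(\xi)$ for $j\leq i\leq j'$
is thick, then $\xi([t_j,t_{j'}])$ lies in a single horoball of
${\cal H}$.

Let $k_1\geq1$ be an integer, to be chosen below. Let
$\De\in{\cal D}_k$ be thick and $\xi\in\De-P$. Since $\xi\notin P$,
there is a smallest $j\geq k+k_1$ such that $\De_j(\xi)$ is thick. We
call $\De_k(\xi),\dots,\De_j(\xi)$ the {\it block} of $\xi$ starting at
$\De$, and we set $Y_\De(\xi)=W(\De_j(\xi))-W(\De)$.

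\begin{lemm}\label{lem:block}
One can choose $k_1$ so that the following holds, for every thick cube
$\De$ and every large enough $S$.
\begin{enumerate}
\item[(1)] $\int_\De Y_\De\,d\mu\leq C\mu(\De)$.
\item[(2)] If $\De'$ is in a block starting at $\De$, and if no cube of
this block up to and including $\De'$ is $S$-deep, then
$W(\De')-W(\De)\leq CS$.
\item[(3)] The set $U_\De$ of the $\xi\in\De-P$ whose block contains an
$S$-deep cube has measure at least $\mu(\De)/(CS^Q)$.
\end{enumerate}
\end{lemm}

\dem We start with (3). The ball $B(\xi_\De,c_0|\De|/2)$ contains a
ball for $\delta_{z_\De}$ whose radius is bounded from below. As $\De$
is thick, an element of $\Ga$ sends $z_\De$ into a fixed compact set.
The image of this ball then meets a fixed finite subset of the dense
set $P$. Hence there exists $p\in P\cap B(\xi_\De,c_0|\De|/2)$ with
$|h_p(z_\De)|\leq C$. By \eqref{eq:depth}, we have $r_p\asymp|\De|$.

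Let $0<\epsilon\leq c_0/2$ and $\xi\in B(p,\epsilon|\De|/S)\subset\De$.
By \eqref{eq:depth},
$$
h_p(\xi(t))=t-t_k+O(1)\quad\mbox{for }
t_k\leq t\leq t_k+\log(S/\epsilon)\;.
$$
If $k_1$ is large enough, then $\De_i(\xi)$ is not thick when
$i\geq k+k_1$ and $t_i$ is in this range. If $\epsilon$ is small
enough, then the last cube of this range is $S$-deep. Thus $U_\De$
contains $B(p,\epsilon|\De|/S)-P$, which proves (3).

In any block, $s$ is bounded on the first $k_1$ cubes and on the last
one. The remaining cubes, if any, are not thick, hence correspond to a
single horoball $H_p$. It is at bounded distance from $z_\De$, so that
$p$ belongs to a set $P_\De$ of bounded cardinality. By
\eqref{eq:depth}, on these cubes, $\log s(\De_i(\xi))$ is, up to a
bounded error, a function of $t_i$ with slope $1$ and then $-1$. Hence
a sum of consecutive terms $s(\De_i(\xi))$ is at most $C$ times its
largest term. This proves (2).

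Since $h_p(\xi(t_k))\leq C$, Equation \eqref{eq:depth} also shows that
this largest term is at most $C\max\{1,|\De|/\delta(\xi,p)\}$.
Therefore
$$
Y_\De(\xi)\leq C+C\sum_{p\in P_\De}\frac{|\De|}{\delta(\xi,p)}\;,
$$
and (1) follows by the Ahlfors regularity, since $Q>1$. \cqfd

\begin{prop}\label{prop:recurrence}
(1) For $S$ large enough and every $T>0$, the union of the cubes $\De$
with $W(\De)\geq T$ which have no $S$-deep ancestor has measure at most
$C\exp\big(-\frac T{CS^Q}\big)$.

(2) Let $0<\alpha<1$. For almost every $\xi\in Z$, the sum of
$W(\De)^{-\alpha}$ over the thick cubes $\De$ containing $\xi$
diverges.
\end{prop}

\dem For $\xi\in Z-P$, let $\De^{(0)}=Z$, and let $\De^{(i+1)}$ be the
last cube of the block of $\xi$ starting at $\De^{(i)}$. The cubes
$\De^{(i)}$ define an increasing sequence of countable partitions of
$Z-P$.

(1) Let $\lambda=1/(C_1S^Q)$, with $C_1$ large. By Lemma
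\ref{lem:block} (2), we have $\lambda Y_\De\leq1$ outside $U_\De$. By
Lemma \ref{lem:block} (1) and (3), for every thick cube $\De$,
$$
\int_{\De-U_\De}e^{\lambda Y_\De}\,d\mu\leq
\mu(\De)-\mu(U_\De)+2\lambda\int_\De Y_\De\,d\mu\leq\mu(\De)\;.
$$
Let $V_i=e^{\lambda W(\De^{(i)})}$ if $\De^{(i)}$ has no $S$-deep
ancestor, and $V_i=0$ otherwise. Then $(V_i)$ is a non negative
supermartingale, with $V_0=e^\lambda$.

Let $\xi\notin P$ belong to a cube $\De$ as in the statement, and let
$i$ be the last index such that $\De^{(i)}$ is an ancestor of $\De$. By
Lemma \ref{lem:block} (2), we have
$V_i(\xi)\geq e^{\lambda(T-CS)}\geq e^{\lambda T-1}$. The result
follows by the maximal inequality for non negative supermartingales.

(2) By Lemma \ref{lem:block} (1), we have
$\int W(\De^{(i)})\,d\mu\leq C(i+1)$. By Fatou's lemma,
$\liminf W(\De^{(i)})/i$ is finite almost everywhere. The sum is at
least $i\,W(\De^{(i)})^{-\alpha}$ for every $i$, hence is infinite.
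\cqfd

\section{Quasisymmetry}
\label{sec:qs}

In this section and until Theorem \ref{theo:main}, we assume that
$$
u(r)=o\big(r^{\frac1{Q+1}}\big)\;,
$$
and $f$ is the boundary map of an $O(u)$-equivalence $F$ of $\Om$. For
the study of $f$, we may enlarge $u$, and we assume that
$u(r)\geq\log(1+r)$.

Let $K\geq1$ be a constant, to be chosen in Lemma \ref{lem:deep}. For
$T$ large, let $S=Ku(T)$. For every $\xi\in Z$, consider the first cube
$\De_k(\xi)$ which is $S$-deep or satisfies $W(\De_k(\xi))\geq T$.
These cubes form a finite partition ${\cal A}_T$ of $Z$. Let
${\cal A}'_T$ be the set of its $S$-deep cubes, and ${\cal A}''_T$ the
set of the other ones.

Every $\De\in{\cal A}_T$ satisfies $s(\De)\leq CS$ and
$W(\De)\leq T+CS\leq2T$. Its generation is at least $(\log S)/C$ if
$\De\in{\cal A}'_T$, and at least $T/S-1$ otherwise. Hence the mesh of
${\cal A}_T$ tends to $0$ as $T\ra+\infty$.

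\begin{lemm}\label{lem:deep}
If $K$ and then $T$ are large enough, then
$(\diam f(\De))^Q\leq C\mu(f(\De))$ for every $\De\in{\cal A}'_T$.
\end{lemm}

\dem The constants of this proof do not depend on $K$. Let $H_p$ be the
horoball containing $z_\De$, and $q=fp$. We have
$h_p(z_\De)\geq\log S$, and $h_p\leq\log S+C$ on $[o,z_\De]$. By
\eqref{eq:depth}, this implies that
$$
\delta(\xi_\De,p)\leq C|\De|\quad\mbox{and}\quad|\De|\asymp r_p/S\;.
$$
Since $[o,z_\De]$ passes at bounded distance from $\pi_po$, we have
$W_p\leq CW(\De)\leq CT$, hence $u(W_p)\leq CS/K$. So, if $K$ is large
enough, Lemma \ref{lem:cusp} applies to each of the values
$\sigma\asymp S$ used below. In particular,
$\diam f(\De)\leq Cr_q/S$.

As $Z$ is connected, there exists $\xi$ with
$\delta(\xi,\xi_\De)\leq c_0|\De|/2$ and
$\delta(\xi,p)\geq c_0|\De|/4$. Then $\sigma_p(\xi)\asymp S$, hence
$\sigma_q(f\xi)\asymp S$ by Lemma \ref{lem:cusp} (1). Let $\epsilon>0$
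be small, and let $\eta\in Z$ satisfy
$\delta(f\xi,f\eta)\leq\epsilon r_q/S$. Then $\sigma_q(f\eta)\asymp S$,
hence $\sigma_p(\eta)\asymp S$, again by Lemma \ref{lem:cusp} (1).
Furthermore, $\delta_q(f\xi,f\eta)\leq C\epsilon S$. By Lemma
\ref{lem:cusp} (2),
$$
\delta(\xi,\eta)\leq\frac{Cr_p}{S^2}\;\delta_p(\xi,\eta)\leq
C\Big(\epsilon+\frac1K+\frac{u(S)}S\Big)|\De|\;.
$$
This is less than $c_0|\De|/2$ if $\epsilon$ is small and $K,T$ are
large enough. Thus $f(\De)$ contains $B(f\xi,\epsilon r_q/S)$, and the
result follows. \cqfd

We now fix such a $K$.

\begin{lemm}\label{lem:residual}
The sum $\sum_{\De\in{\cal A}''_T}|\De|^{Q-1}\diam f(\De)$ tends to $0$
as $T\ra+\infty$.
\end{lemm}

\dem For $\De\in{\cal A}''_T$, let $x_\De$ be the closest point to
$z_\De$ in $\Om$. Then $d(x_\De,z_\De)\leq\log S$, and $|x_\De|\leq CT$
by \eqref{eq:elltri} and Lemma \ref{lem:distance}. For every
$\xi\in\De$, we have $(\bar Fo|\xi)_{x_\De}\leq\log S+C$. By
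\eqref{eq:morse} applied to the pair $(\bar F,F)$,
$$
d(Fx_\De,[o,f\xi[\,)\leq\ell(Fx_\De;o,f\xi)\leq CS\;.
$$
Hence $(Fx_\De|f\xi)_o\geq d(o,Fx_\De)-CS$, and
$$
\diam f(\De)\leq2\,e^{CS}\,e^{-d(o,Fx_\De)}\;.
$$

If $Fx_\De$ and $Fx_{\De'}$ lie in a same ball of radius $1$ of $X$,
then $\rho(x_\De,x_{\De'})\leq CS$ by \eqref{eq:lower}, hence
$d(z_\De,z_{\De'})\leq CS$. Such a ball therefore contains $Fx_\De$ for
at most $e^{CS}$ cubes $\De\in{\cal A}''_T$. We have
$d(o,Fx_\De)\leq CT$, and the set $\{j\leq d(o,\cdot)\leq j+1\}$ is
covered by $Ce^{Qj}$ balls of radius $1$. Since $\log T\leq S$, we get
$$
\sum_{\De\in{\cal A}''_T}(\diam f(\De))^Q\leq e^{CS}\;.
$$
On the other hand, Proposition \ref{prop:recurrence} (1) gives
$\sum_{\De\in{\cal A}''_T}|\De|^Q\leq Ce^{-T/(CS^Q)}$. By H\"older's
inequality, the sum in the statement is at most
$$
C\exp\Big(CS-\frac T{CS^Q}\Big)\;.
$$
This tends to $0$, since $S\ra+\infty$ and $S^{Q+1}=o(T)$. \cqfd

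Recall that a Borel map $g\geq0$ is a {\it $1$-weak upper gradient} of
$\varphi:Z\ra\RR$ if $|\varphi(\xi)-\varphi(\eta)|\leq\int_cg$ for
every rectifiable path $c$, with endpoints $\xi$ and $\eta$, outside a
family of paths of zero $1$-modulus.

\begin{lemm}\label{lem:gradient}
Let $\zeta\in Z$ and $0<2r\leq R$. Let $\chi$ be the truncation between
$0$ and $1$ of the map $\log(R/\delta(\zeta,\cdot))/\log(R/r)$. Then
$\varphi=\chi\circ f$ has a $1$-weak upper gradient $g$ with
$\int g^Qd\mu\leq C(\log\frac Rr)^{1-Q}$, where $C$ does not depend on
$\zeta,r,R$.
\end{lemm}

\dem Let $B_\De=B(\xi_\De,2|\De|/c_0)$, and
$$
g_T=\sum_{\De\in{\cal A}_T}\frac{\osc_\De\varphi}{|\De|}\;
{\bf 1}_{B_\De}=g'_T+g''_T\;,
$$
where $g'_T$ and $g''_T$ are the sums over ${\cal A}'_T$ and
${\cal A}''_T$. Let $c$ be a non constant rectifiable path. For $T$
large enough, it is contained in no $B_\De$, hence it spends a length
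at least $|\De|$ in $B_\De$ for every $\De\in{\cal A}_T$ that it meets.
The images under $\varphi$ of these cubes cover the interval
$\varphi(c)$. Therefore
\begin{equation}\label{eq:upper}
\osc_c\varphi\leq\int_cg_T\quad\mbox{for $T$ large enough.}
\end{equation}

Since $\chi$ is Lipschitz, Lemma \ref{lem:residual} shows that $g''_T$
tends to $0$ in $L^1$. Let $\omega$ be the map equal to
$1/(\delta(\zeta,\cdot)\log\frac Rr)$ where
$\frac r2\leq\delta(\zeta,\cdot)\leq2R$, and to $0$ elsewhere. For $T$
large, the sets $f(\De)$ have diameter at most $r/4$, hence
$\osc_\De\varphi\leq C\,(\diam f(\De))\inf_{f(\De)}\omega$.

By Bojarski's lemma (see \cite[Chap.~2]{Hei}), dilating the balls by a
fixed factor in a positive combination of indicator functions of balls
multiplies its $L^Q$ norm by at most a constant. The balls
$B(\xi_\De,c_0|\De|)$ are pairwise disjoint, and so are the sets
$f(\De)$. Hence, by Lemma \ref{lem:deep},
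$$
\int(g'_T)^Qd\mu\leq C\sum_{\De\in{\cal A}'_T}(\osc_\De\varphi)^Q
\leq C\int\omega^Qd\mu\leq C\Big(\log\frac Rr\Big)^{1-Q}\;.
$$

Let $g$ be a weak limit in $L^Q$ of $g'_{T_j}$, where $T_j\ra+\infty$.
It satisfies the same bound. By Mazur's lemma, there are convex
combinations of the maps $g_{T_i}$ with $i\geq j$ which converge to $g$
in $L^1$ as $j\ra+\infty$. By Fuglede's lemma (see \cite{HKST}) and
\eqref{eq:upper}, $g$ is a $1$-weak upper gradient of $\varphi$. \cqfd

\begin{theo}\label{theo:qs}
The homeomorphism $f$ is quasisymmetric.
\end{theo}

\dem We follow the argument of \cite{HK2}. Let $\varphi,g$ be as in
Lemma \ref{lem:gradient}, and let ${\cal M}g$ be the maximal function
of $g$. By the Poincar\'e inequality and the continuity of $\varphi$,
we have, for all $\xi,\eta\in Z$,
$$
|\varphi(\xi)-\varphi(\eta)|\leq
C\,\delta(\xi,\eta)\big({\cal M}g(\xi)+{\cal M}g(\eta)\big)\;.
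$$
Hence a constant multiple of ${\cal M}g$ is a $Q$-weak upper gradient
of $\varphi$ (see \cite{HKST}), and $\|{\cal M}g\|_Q\leq C\|g\|_Q$. By
the Loewner property, for every $\kappa>0$, the ratio $R/r$ is
therefore bounded in terms of $\kappa$ as soon as there are non
degenerate continua $E,E'$ in $Z$ with
$$
f(E)\subset B(\zeta,r),\quad f(E')\cap B(\zeta,R)=\emptyset,\quad
\delta(E,E')\leq\kappa\min\{\diam E,\diam E'\}\;.
$$

Let $\xi,\eta,\eta'$ be distinct points with
$\delta(\xi,\eta')\leq\delta(\xi,\eta)$. Choose $\eta''$ at distance at
least $1/C$ from both $\xi$ and $\eta'$. As $f^{-1}$ is uniformly
continuous, $\delta(f\xi,f\eta'')\geq1/C$. By the linear local
connectedness, there is a continuum $f(E)$ containing $f\xi,f\eta$ in
$B(f\xi,C\delta(f\xi,f\eta))$, and a continuum $f(E')$ containing
$f\eta',f\eta''$ outside $B(f\xi,\delta(f\xi,f\eta')/C)$. We have
$\delta(E,E')\leq\delta(\xi,\eta')\leq\diam E$ and $\diam E'\geq1/C$.
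Hence $\delta(f\xi,f\eta')\leq C\delta(f\xi,f\eta)$.

Thus $f$ is weakly quasisymmetric. As $Z$ is connected and doubling, it
is quasisymmetric by \cite[Theo.~10.19]{Hei}. \cqfd

\section{Rigidity}
\label{sec:rigidity}

Fix horospherical coordinates $X=N\times\,]0,+\infty[$. A {\it graded
automorphism} of $N$ is an automorphism commuting with the dilations.
It is bilipschitz. We will use the following two results.

\begin{theo}[Pansu \cite{Pan}, see also \cite{Bou2}]\label{theo:pansu}
Let $f$ be a quasisymmetric homeomorphism of $Z$. Then $f$ and $f^{-1}$
preserve the sets of measure $0$. At almost every $\xi\in N$, the maps
$\eta\mapsto\frac1b\cdot\big(f(\xi)^{-1}f(\xi\,(b\cdot\eta))\big)$,
where the dot denotes the dilations, converge locally uniformly as
$b\ra0$ to a graded automorphism $D_\xi f$. If $D_\xi f$ is almost
everywhere a similarity, then $f$ is the boundary extension of an
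isometry of $X$. \cqfd
\end{theo}

\begin{theo}[Schwartz \cite{Sch}]\label{theo:schwartz}
Every quasi-isometry of $(\Om,\rho)$ is at bounded distance, in $X$,
from the restriction of an isometry of $X$. \cqfd
\end{theo}

We keep the assumptions of Section \ref{sec:qs}. For $p\in P$, let
$D_p=r_{fp}/r_p$. For a cube $\De$ and $R\geq1$, let $P(\De,R)$ be the
set of $p\in P$ such that
$$
\delta(p,\xi_\De)\leq R|\De|\quad\mbox{and}\quad
|\De|/R\leq r_p\leq R|\De|\;.
$$

\begin{lemm}\label{lem:windows}
For almost every $\xi\in Z$, there exists $\beta\geq1$ such that, for
every $R\geq1$, there are thick cubes $\De$ containing $\xi$, of
arbitrarily large generation, with $D_p\in[\frac1\beta,\beta]$ for all
$p\in P(\De,R)$.
\end{lemm}

\dem For an integer $m\geq1$, let $E_m$ be the set of $\xi$ such that
$\frac1m\leq\mu(f(B))/\mu(B)\leq m$ for every open ball $B$ of radius
at most $\frac1m$ containing $\xi$. By Theorems \ref{theo:qs} and
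\ref{theo:pansu} and the Lebesgue differentiation theorem,
$\bigcup_mE_m$ has full measure.

Let $\epsilon_p=r_p/(2K_0u(W_p))$. By Lemma \ref{lem:cusp} (1),
$$
\mu\big(f(B(p,2\epsilon_p))\big)\asymp D_p^Q\;\mu(B(p,2\epsilon_p))\;.
$$
Fix $m$. There is hence $\beta\geq1$ such that $B(p,2\epsilon_p)$ does
not meet $E_m$ if $r_p\leq\frac1m$ and $D_p\notin[\frac1\beta,\beta]$.

Fix also integers $R,k_0\geq1$ with $R\tau^{k_0}\leq\frac1m$. Let $E$
be the set of $\xi\in E_m$ such that, for every thick cube $\De$ of
generation at least $k_0$ containing $\xi$, there exists
$p(\De)\in P(\De,R)$ with $D_{p(\De)}\notin[\frac1\beta,\beta]$. It is
enough to prove that $\mu(E)=0$. The constants may now depend on $R$.

Let ${\cal C}$ be the set of thick cubes of generation at least $k_0$
which meet $E$. We claim that the balls
$B(p(\De),\epsilon_{p(\De)})$, for $\De\in{\cal C}$, have bounded
overlap. Indeed, let $\eta\in B(p,\epsilon_p)$, where $p=p(\De)$. Then
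$$
\delta(\eta,p)<\epsilon_p\leq\delta(\eta,E)\leq Cr_p\;.
$$
By \eqref{eq:depth}, the horoball $H_p$ is at bounded distance from the
point $\eta(-\log\delta(\eta,E))$, which depends only on $\eta$. This
leaves a bounded number of possibilities for $p$. Each $p$ belongs to
$P(\De,R)$ for a bounded number of cubes $\De$, and the claim follows.

For $p=p(\De)$, the point $\pi_po$ is at bounded distance from $z_\De$,
so that $W_p\leq CW(\De)$. Therefore
$$
\int_E\;\sum_{\De\in{\cal C},\;\xi\in\De}u(W(\De))^{-Q}\;d\mu(\xi)\leq
C\sum_{\De\in{\cal C}}\epsilon_{p(\De)}^Q<+\infty\;.
$$
As $u(r)^Q\leq Cr^{Q/(Q+1)}$ for $r\geq1$, the integrand is infinite
almost everywhere on $E$, by Proposition \ref{prop:recurrence} (2).
Hence $\mu(E)=0$. \cqfd

The {\it size} of a horoball centered at $p\in N$ is the number $r$
such that $(p,r)$ lies on its boundary. For $p$ in a compact subset of
$N$, the size of $H_p$ is comparable to $r_p$.

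\begin{lemm}\label{lem:linear}
Let $A$ be a graded automorphism of $N$, let $g,g'\in\Isom(X)$ and
$\beta\geq1$. Assume that, for every horoball of $g{\cal H}$ with
center $p\in N$ and size $r$, there is a horoball of $g'{\cal H}$ with
center $Ap$ and size in $[r/\beta,\beta r]$. Then $A$ is a similarity.
\end{lemm}

\dem By \eqref{eq:horocoord}, the bijection
$\Phi:(\xi,b)\mapsto(A\xi,b)$ of $X$ changes the distances by a bounded
amount. The signed depth of $(\xi,b)$ in the horoball with center $p$
and size $r$ is $\log\frac{rb}{(\|p^{-1}\xi\|+b)^2}+O(1)$. Hence $\Phi$
sends each horoball of $g{\cal H}$ centered in $N$ at uniformly bounded
Hausdorff distance from the corresponding one of $g'{\cal H}$.

By cocompactness, every $x\in g\Om$ is at bounded distance from three
horoballs of $g{\cal H}$, two of which are centered in $N$. Hence
$\Phi x$ is at bounded distance from two distinct horoballs of
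$g'{\cal H}$, and therefore from $g'\Om$.

Let $q\in N$ be the center of a horoball of $g'{\cal H}$. The distance
from $(q,b)$ to $g'\Om$ tends to $+\infty$ as $b\ra0$. By the above,
$(A^{-1}q,b)\notin g\Om$ for $b$ small, so that $A^{-1}q$ is the center
of a horoball of $g{\cal H}$. The assumption is therefore symmetric,
and $\Phi^{-1}(g'\Om)$ is in a bounded neighborhood of $g\Om$.

After bounded perturbations, $\Phi$ and $\Phi^{-1}$ hence define maps
between $g\Om$ and $g'\Om$, which are inverse to each other up to a
bounded error. They send pairs of points at distance at most $1$ to
pairs of points at bounded distance, so that they are quasi-isometries
for the length distances. By Theorem \ref{theo:schwartz}, the boundary
extension of $\Phi$ is the one of an isometry of $X$. This isometry
fixes $\infty$, hence acts on $N$ by a similarity. \cqfd

\begin{prop}\label{prop:mobius}
The map $f$ is the boundary extension of an isometry of $X$.
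\end{prop}

\dem We zoom in as in \cite{Sch}, along the scales given by Lemma
\ref{lem:windows}. Let $\xi\in N$, with $f\xi\in N$, be a point which
satisfies this lemma and where $A=D_\xi f$ exists. By Theorem
\ref{theo:pansu}, we only have to prove that $A$ is a similarity.

Choose thick cubes $\De_j\ni\xi$, with $|\De_j|\ra0$, such that
$D_p\in[\frac1\beta,\beta]$ for all $p\in P(\De_j,j)$. Let $g_j$
(resp.~$g'_j$) be the isometry of $X$ given by the left translation by
$\xi^{-1}$ (resp.~$(f\xi)^{-1}$) followed by the dilation of ratio
$1/|\De_j|$. Then $g'_jfg_j^{-1}$ converges to $A$ locally uniformly on
$N$. The points $g_jz_{\De_j}$ stay in a compact set. As $\De_j$ is
thick, after extracting a subsequence, there exist $\ga_j\in\Ga$ such
that $g_j\ga_j$ converges to an isometry $g$.

Let $p\in P$ with $gp\in N$, and $p_j=\ga_jp$. Since $g_jH_{p_j}$
converges to $gH_p$, we have $p_j\in P(\De_j,j)$ for $j$ large. The
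center of $g'_jH_{fp_j}$ converges to $A(gp)$. For $j$ large, the ratio
of its size to the size of $g_jH_{p_j}$ lies in
$[\frac1{\beta'},\beta']$, where $\beta'$ depends only on $\beta$ and
$\xi$.

Using this for one point $p$, we see that $g'_j\Om$ meets a fixed
compact set. After a further extraction, there exist $\ga'_j\in\Ga$
such that $g'_j\ga'_j$ converges to an isometry $g'$. Then, for every
$p$ as above, the horoballs $(\ga'_j)^{-1}H_{fp_j}$ meet a compact set
independent of $j$, hence take finitely many values. A subsequence of
$g'_jH_{fp_j}$ therefore converges to a horoball of $g'{\cal H}$. Its
center is $A(gp)$, and its size is within a factor $\beta'$ of the size
of $gH_p$. Lemma \ref{lem:linear} concludes the proof. \cqfd

We can now prove our main result. For $g\in\Isom(X)$ and $x\in\Om$, let
$\widehat gx$ be the closest point to $gx$ in $\Om$.

\begin{theo}\label{theo:main}
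Let $X$ be a rank one symmetric space of non compact type, other than
$\HH^2_\RR$, let $\Ga$ be a non-uniform lattice in $\Isom(X)$ with
neutered space $\Om$, and assume that $u(r)=o(r^{1/(Q+1)})$.
\begin{enumerate}
\item[(1)] Every $O(u)$-equivalence of $(\Om,\rho)$ with itself is
$O(u)$-close to $\widehat g$, for some isometry $g$ of $X$ which
commensurates $\Ga$.
\item[(2)] If a finitely generated group $\Lambda$ is $O(u)$-equivalent
to $\Ga$, then there is a morphism $\Lambda\ra\Isom(X)$ with finite
kernel, whose image is a lattice commensurable with $\Ga$.
\end{enumerate}
\end{theo}

\dem (1) Let $(F,\bar F)$ be an $(L,a)$-pair. By Proposition
\ref{prop:mobius}, its boundary map is the extension of an isometry
$g$, and $gP=P$ by Proposition \ref{prop:proj}. We now work with the
original map $u$, and the constants depend only on
$\Ga,{\cal H},o,u,L$.

For $p\in P$, the map $h_{gp}\circ g-h_p$ is a constant $\kappa_p$, and
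$\delta_{gp}(g\xi,g\eta)=e^{\kappa_p}\delta_p(\xi,\eta)$. Fix $\eta$
and let $\xi$ tend to $p$. Then $u_a(\pi_p\xi)$ is negligible compared
with $\rho(\pi_p\xi,\pi_p\eta)$. By Proposition \ref{prop:proj} and
\eqref{eq:lower}, the ratio
$$
\rho\big(\pi_{gp}(g\xi),\pi_{gp}(g\eta)\big)\,/\,
\rho(\pi_p\xi,\pi_p\eta)
$$
has its accumulation values in $[\frac1L,L]$. By \eqref{eq:ham}, there
is a constant $C_0$ such that
\begin{equation}\label{eq:offset}
|h_{gp}\circ g-h_p|\leq C_0\quad\mbox{for every }p\in P\;.
\end{equation}

Every $x\in\Om$ is at bounded distance from a point $v$ of some
$\Sigma_p$, and $v=\pi_p\xi$ for some $\xi\in Z$. By Proposition
\ref{prop:proj}, $Fv$ is at $\rho$-distance at most $Cu_a(x)$ from
$\pi_{gp}(g\xi)$. This last point is at distance $|\kappa_p|\leq C_0$
from $gv$ in $X$. Hence
\begin{equation}\label{eq:close}
\rho(Fx,\widehat gx)\leq C\,u_a(x)\;.
\end{equation}

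Let ${\cal G}$ be the set of isometries $g$ with $gP=P$ which satisfy
\eqref{eq:offset}. It is invariant under $\Ga$ on both sides. We claim
that it is a finite union of cosets $\Ga g$. Indeed, each
$g\in{\cal G}$ sends $o$ within distance $C_0$ of $\Om$. Multiplying it
on the left by an element of $\Ga$, we may assume that it lies in a
fixed compact set. Then, for each $p\in P$, the horoball $H_{gp}$ meets
a compact set depending only on $p$, so that $gp$ takes finitely many
values. The pointwise stabilizers of the finite subsets of $P$ with at
least three elements are compact Lie groups with trivial intersection,
hence one of them is trivial. The claim follows.

Since $g\Ga\subset{\cal G}$, the group $\Ga\cap g\Ga g^{-1}$ has finite
index in $g\Ga g^{-1}$. It is hence a lattice, and $g$ commensurates
$\Ga$. With \eqref{eq:close}, this proves (1).

\medskip
(2) We use the classical scheme, as in \cite{Sch,Gra}. Let
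$G:\Lambda\ra\Om$ be an $O(u)$-equivalence, with inverse $\bar G$. We
may assume that $G(1)=o$ and $\bar G(o)=1$. For $\lambda\in\Lambda$,
let $F_\lambda(x)=G(\lambda\,\bar G(x))$. Since
$|\lambda\,\bar G(x)|\leq|\lambda|+C(1+|x|)$, the pair
$(F_\lambda,F_{\lambda^{-1}})$ is an $(L,1+|\lambda|)$-pair, with $L$
independent of $\lambda$.

Let $g_\lambda$ be the isometry with the same boundary map as
$F_\lambda$. As $F_\lambda F_{\lambda'}$ is $O(u)$-close to
$F_{\lambda\lambda'}$, the map $\lambda\mapsto g_\lambda$ is a
morphism. Let $\Lambda'$ be its image. Since $C_0$ does not depend on
$a$, we have $\Lambda'\subset{\cal G}$. Hence $\Ga_1=\Ga\cap\Lambda'$
has finite index in $\Lambda'$.

By \eqref{eq:close} at the point $o$,
$$
\rho\big(G(\lambda),\widehat{g_\lambda}\,o\big)\leq
C\,u(1+|\lambda|)\;.
$$
As $|G(\lambda)|\geq|\lambda|/C-C$ and $u$ is sublinear, the kernel of
the morphism is finite. The points $\widehat{g_\lambda}\,o$ lie in
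finitely many orbits of $\Ga_1$. Taking $\lambda=\bar G(x)$, we hence
get $\rho(x,\Ga_1o)\leq C\,u(1+|x|)$ for every $x\in\Om$. Every orbit
of $\Ga_1$ contains a point $x$ with $\rho(x,\Ga_1o)=|x|$, and then
$|x|$ is bounded. Thus $\Ga_1$ acts cocompactly on $\Om$, and has
finite index in $\Ga$. \cqfd

For the real, complex and quaternionic hyperbolic $n$-spaces and the
octonionic hyperbolic plane, $Q+1$ is equal to $n$, $2n+1$, $4n+3$ and
$23$ respectively. Theorem \ref{theo:introreal}, Corollary
\ref{coro:introthree} and Theorem \ref{theo:introlog} follow.

\end{document}
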